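\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{A SHORT PROOF OF THE MOMENT BOUNDS AND THE CENTRAL LIMIT THEOREM FOR THE ANGULAR BISPECTRUM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marinucci proved that the joint moments of the normalized bispectrum of an isotropic Gaussian field on the sphere differ from Gaussian moments by $O(1/l)$, where $l$ is the smallest multipole involved, and deduced a multivariate central limit theorem. We give a short proof, with an explicit constant. Each term in Wick's formula is a product of matrices, Schur's lemma gives their norms, and a count modulo three shows that every error term has two factors of norm $O(l^{-1/2})$. The same method yields the second order approximation of the moments and a sharp bound for all connected diagrams.

\begin{itemize}
\item \textbf{AMS Classification:} Primary 60G60; Secondary 60F05, 62M15
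\item \textbf{Key words and Phrases:} Spherical Random Fields, Angular Bispectrum, Diagram Formula, Schur's Lemma, Central Limit Theorem.
\end{itemize}
\end{abstract}

\begin{center}
\textbf{1. INTRODUCTION}
\end{center}

Consider a real, centred Gaussian field $T$ on the sphere $S^{2}$, isotropic and mean square continuous, with harmonic expansion
\[
T=\sum_{l\geq 1}\sum_{m=-l}^{l}a_{lm}Y_{lm},\qquad
Ea_{lm}a_{l'm'}^{\ast}=C_{l}\,\delta_{l}^{l'}\delta_{m}^{m'},\qquad C_{l}>0 .
\]
The $Y_{lm}$ are the usual orthonormal spherical harmonics, with $Y_{lm}^{\ast}=(-1)^{m}Y_{l,-m}$. We write $H_{l}$ for the space of real spherical harmonics of degree $l$. It has dimension $2l+1$ and is \emph{irreducible}: its only rotation invariant subspaces are $\{0\}$ and $H_{l}$. The components
\[
Z_{l}:=C_{l}^{-1/2}\sum_{m=-l}^{l}a_{lm}Y_{lm}
\]
are independent standard Gaussian vectors in the spaces $H_{l}$.

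Cosmologists test the Gaussianity of the Cosmic Microwave Background by means of cubic statistics in the $a_{lm}$; see Hu (2001) and Komatsu and Spergel (2001). These statistics are indexed by triples of multipoles $\lambda=(l_{1},l_{2},l_{3})$. As usual, all triples are taken to satisfy
\[
1\leq l_{1}\leq l_{2}\leq l_{3}\leq l_{1}+l_{2},\qquad l_{1}+l_{2}+l_{3}\text{ even}.
\]
We let $\Delta_{\lambda}\in\{1,2,6\}$ be the number of permutations of the three entries which leave $\lambda$ unchanged, and we abbreviate Wigner's $3j$ symbols as
\[
W_{\lambda}(m_{1},m_{2},m_{3}):=\begin{pmatrix}l_{1}&l_{2}&l_{3}\\ m_{1}&m_{2}&m_{3}\end{pmatrix}.
\]
The normalized bispectrum is
\[
I_{\lambda}:=\frac{(-1)^{(l_{1}+l_{2}+l_{3})/2}}{\sqrt{C_{l_{1}}C_{l_{2}}C_{l_{3}}}}
\sum_{m_{1},m_{2},m_{3}}W_{\lambda}(m_{1},m_{2},m_{3})\,a_{l_{1}m_{1}}a_{l_{2}m_{2}}a_{l_{3}m_{3}} .
\]
Replacing each $C_{l}$ by the estimator $\widehat{C}_{l}:=(2l+1)^{-1}\sum_{m}|a_{lm}|^{2}$ gives the statistic $\widehat{I}_{\lambda}$.

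For the central limit theorem we need only two facts on the $3j$ symbols, their normalization and Gaunt's formula:
\begin{equation}
\sum_{m_{1},m_{2},m_{3}}W_{\lambda}(m_{1},m_{2},m_{3})^{2}=1,\qquad
\int_{S^{2}}Y_{l_{1}m_{1}}Y_{l_{2}m_{2}}Y_{l_{3}m_{3}}=h_{\lambda}W_{\lambda}(m_{1},m_{2},m_{3}),
\label{gaunt}
\end{equation}
where $h_{\lambda}$ is a non-zero real number; see Varshalovich, Moskalev and Khersonskii (1988), chapters 5 and 8. It follows that
\begin{equation}
I_{\lambda}=t_{\lambda}(Z_{l_{1}},Z_{l_{2}},Z_{l_{3}}),\qquad
t_{\lambda}(f_{1},f_{2},f_{3}):=\frac{(-1)^{(l_{1}+l_{2}+l_{3})/2}}{h_{\lambda}}\int_{S^{2}}f_{1}f_{2}f_{3} .
\label{form}
\end{equation}
The real trilinear form $t_{\lambda}$ on $H_{l_{1}}\times H_{l_{2}}\times H_{l_{3}}$ is rotation invariant, and it is symmetric in arguments with equal multipoles. Fix a real orthonormal basis $(e_{a})$ in each $H_{l}$ and put $t_{\lambda}(a,b,c):=t_{\lambda}(e_{a},e_{b},e_{c})$. A unitary change of basis preserves the sum of the squared moduli of the coefficients, so (\ref{gaunt}) gives
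\begin{equation}
\sum_{a,b,c}t_{\lambda}(a,b,c)^{2}=1 .
\label{unit}
\end{equation}

Moments of $I_{\lambda}$ up to order eight were bounded by Marinucci (2006). Joint moments of every order and the multivariate central limit theorem are due to Marinucci (2008), hereafter M08, whose results we quote with the numbering of the 2005 preprint. The proof there removes short cycles from the diagrams by summation formulae and partitions the remaining graphs into trees. It then separates the trees by a multilinear Cauchy--Schwarz inequality and evaluates them by iterated Clebsch--Gordan coefficients.

A second route goes through Wiener chaos. Marinucci and Peccati (2011, Theorems 9.7 and 9.9) express the fourth cumulant through $6j$ symbols and apply the fourth moment theorem of Nualart and Peccati (2005), obtaining also a bound in total variation. To reach the rate $1/l$ for all moments in this way, one adds estimates for higher cumulants, such as those of Bierm\'{e} et al.\ (2012) or of Schulte and Th\"{a}le (2016); the latter rest on matchings in regular multigraphs. Jones (2026) proves the fourth moment theorem directly, by merging two adjacent nodes in each diagram. For the bispectrum, one such merger gives a factor $l^{-1/2}$.

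The proof below needs no decomposition of graphs, no $6j$ symbols and no results on Wiener chaos. We order the nodes of a diagram and read its value as a product of matrices. This device is known: see Mingo and Speicher (2012) for graphs of matrices, and Fan et al.\ (2026, Lemma 5.4) and Cruz, Cirac and Wild (2026) for tensor networks. Abdesselam (2012) also uses orientations, to bound spin networks. Our point is that for the bispectrum the norms of the matrices are known exactly, and that an almost arbitrary ordering already gives the full rate. The treatment of paired diagrams, flat edges and the estimated spectrum reproduces facts from Marinucci (2006); we prove them again, so that nothing from that paper or from M08 is assumed.

The plan is as follows. Section 2 introduces diagrams and their orderings. Section 3 proves the moment bounds and the central limit theorem, that is, Theorems 3.1--3.3 of M08. Section 4, which is not needed for these results, treats higher order approximations.

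\begin{center}
\textbf{2. DIAGRAMS AND THEIR ORDERINGS}
\end{center}

Take triples $\lambda_{r}=(l_{r1},l_{r2},l_{r3})$, $r=1,\dots,n$, with repetitions allowed. We view $r$ as a \emph{node} with three \emph{cells} $(r,1),(r,2),(r,3)$, where the cell $(r,j)$ carries the multipole $l_{rj}$. A \emph{diagram} $\gamma$ matches the $3n$ cells two by two, in such a way that matched cells carry the same multipole. The matched pairs are the \emph{edges} of a graph on the nodes, in which every node has degree three. There are no diagrams for odd $n$, and at most $(3n-1)!!$ for even $n$. We use the following terms.

a) An edge is \emph{flat} if its two cells belong to the same node.

b) A diagram is \emph{paired} if its nodes fall into couples, each joined by three edges.

c) Given an ordering of the nodes, a node is \emph{intermediate} if it has both an earlier and a later neighbour.

\medskip\noindent
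\textbf{Lemma 2.1} If $\gamma$ has no flat edge and is not paired, then some ordering has at least two intermediate nodes.

\medskip\noindent
\textbf{Proof} Some node has two distinct neighbours. Place one of them first, the node itself second, and the rest in any order. The second node is then intermediate. Now assign to each node the number of its edges to later nodes minus the number of its edges to earlier nodes. These integers add up to zero. They equal $\pm1$ at intermediate nodes and $\pm3$ at all others. Reducing modulo three, we see that there cannot be exactly one intermediate node. \hfill$\square$

\begin{center}
\textbf{3. MOMENTS AND THE CENTRAL LIMIT THEOREM}
\end{center}

Let $(N_{\lambda})$ be independent centred Gaussian variables, one for each triple, with $EN_{\lambda}^{2}=\Delta_{\lambda}$. We write $l_{\ast}$ for the smallest multipole in the triples under consideration.

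\medskip\noindent
\textbf{Theorem 3.1} For even $n$ and any triples $\lambda_{1},\dots,\lambda_{n}$,
\begin{equation}
\left|E\prod_{r=1}^{n}I_{\lambda_{r}}-E\prod_{r=1}^{n}N_{\lambda_{r}}\right|\leq\frac{(3n-1)!!}{2l_{\ast}+1} .
\label{main}
\end{equation}
For odd $n$ both expectations vanish. In particular, for distinct triples $\lambda_{1},\dots,\lambda_{k}$ and integers $p_{i}\geq1$ with sum $p$,
\begin{equation}
\left|E\prod_{i=1}^{k}I_{\lambda_{i}}^{2p_{i}}-\prod_{i=1}^{k}(2p_{i}-1)!!\,\Delta_{\lambda_{i}}^{p_{i}}\right|\leq\frac{(6p-1)!!}{2l_{\ast}+1} .
\label{even}
\end{equation}

\medskip\noindent
\textbf{Remark 3.1} Inequality (\ref{even}) is Theorem 3.1 of M08 with an explicit constant; the triples are arranged there so that $l_{\ast}=l_{11}$. The form (\ref{main}) also covers odd exponents, which the method of moments requires.

\medskip\noindent
\textbf{Proof} We shall expand the moment over diagrams and show that each intermediate node contributes a factor $(2l_{\ast}+1)^{-1/2}$. Lemma 2.1 will supply two such factors.

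Wick's formula (Isserlis (1918)) says that the expected product of centred, jointly Gaussian variables is the sum, over all their pairings, of the products of the covariances. The coordinates of the $Z_{l}$ are independent and standard, so (\ref{form}) gives
\begin{equation}
E\prod_{r=1}^{n}I_{\lambda_{r}}=\sum_{\gamma}D(\gamma),\qquad
D(\gamma):=\sum_{(a)}\prod_{r=1}^{n}t_{\lambda_{r}}(a_{r1},a_{r2},a_{r3}) .
\label{wick}
\end{equation}
In $D(\gamma)$ there is one summation index for each edge, shared by its two cells. Thus $D(\gamma)$ factorizes over the connected components of $\gamma$. The case of odd $n$ is now clear, and we take $n$ even.

Our first lemma is the classical orthogonality of the $3j$ symbols, written in a real basis. It is an instance of Schur's lemma.

\medskip\noindent
\textbf{Lemma 3.1} The following identities hold, together with those obtained by permuting the roles of the three arguments:

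a) if $l_{1}=l_{2}$, then $\sum_{a}t_{\lambda}(a,a,c)=0$ for every $c$;

b) $\sum_{b,c}t_{\lambda}(a,b,c)\,t_{\lambda}(a',b,c)=\delta_{a}^{a'}/(2l_{1}+1)$.

\medskip\noindent
\textbf{Proof} A sum over a repeated index does not depend on the orthonormal basis used for it. Hence $f\mapsto\sum_{a}t_{\lambda}(e_{a},e_{a},f)$ is a rotation invariant linear functional on $H_{l_{3}}$. Its kernel is invariant and, as $\dim H_{l_{3}}\geq3$, non-zero; by irreducibility it is the whole space. Likewise, the left side of b) is a symmetric matrix which commutes with rotations. Its eigenspaces are invariant, so it is a multiple of the identity, and its trace is one by (\ref{unit}). \hfill$\square$

\medskip\noindent
\textbf{Lemma 3.2} If $\gamma$ has no flat edge, then for every ordering of its nodes
\[
|D(\gamma)|\leq\prod_{r\text{ intermediate}}(2l_{r1}+1)^{-1/2} .
\]

\noindent
\textbf{Proof} Number the nodes in the given order. Let $A_{r}$ be the product of the first $r$ factors of $D(\gamma)$, summed over the indexes of the edges with both ends in $\{1,\dots,r\}$. This is an array in the indexes of the edges leaving $\{1,\dots,r\}$, and $A_{0}=1$, $A_{n}=D(\gamma)$.

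Let $x$ collect the indexes of the edges from earlier nodes to $r$, let $y$ collect those from $r$ to later nodes, and let $z$ collect those from earlier nodes to later nodes. An empty collection takes a single value. Arranging the coefficients of $t_{\lambda_{r}}$ as a matrix $M_{r}(y,x)$, we have
\[
A_{r}(y,z)=\sum_{x}M_{r}(y,x)A_{r-1}(x,z),\qquad\text{whence}\qquad
\|A_{r}\|\leq\|M_{r}\|_{\mathrm{op}}\|A_{r-1}\| .
\]
Here $\|\cdot\|$ is the Euclidean norm of an array and $\|\cdot\|_{\mathrm{op}}$ is the operator norm. If $r$ is not intermediate, then $M_{r}$ is a single row or column, of norm one by (\ref{unit}). If $r$ is intermediate, then $x$ or $y$ is a single index, with multipole $l\geq l_{r1}$. By Lemma 3.1 b), $M_{r}^{\top}M_{r}$ or $M_{r}M_{r}^{\top}$ is then $(2l+1)^{-1}$ times the identity, so $\|M_{r}\|_{\mathrm{op}}=(2l+1)^{-1/2}$. Multiplying the $n$ inequalities gives the result. \hfill$\square$

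\medskip
We return to (\ref{wick}) and distinguish three kinds of diagrams.

Those with a flat edge vanish: sum over the index of that edge first, and use Lemma 3.1 a).

In a paired diagram, two nodes $r,s$ can form a couple only if $\lambda_{r}=\lambda_{s}$. Their cells can then be matched in $\Delta_{\lambda_{r}}$ ways, each of value one by (\ref{unit}) and the symmetry of $t_{\lambda_{r}}$. The total weight of the couple $r,s$ is therefore $EN_{\lambda_{r}}N_{\lambda_{s}}$. By Wick's formula, the paired diagrams add up to $E\prod_{r}N_{\lambda_{r}}$.

Every other diagram satisfies $|D(\gamma)|\leq(2l_{\ast}+1)^{-1}$, by Lemmas 2.1 and 3.2. There are at most $(3n-1)!!$ of them, and (\ref{main}) follows. For (\ref{even}), repeat each $\lambda_{i}$ exactly $2p_{i}$ times. \hfill$\square$

\medskip
We turn to the estimated power spectrum. Let $n_{l}$ be the number of times the multipole $l$ occurs in $\lambda_{1},\dots,\lambda_{n}$. When all the $n_{l}$ are even, as they are in (\ref{even}), put
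\[
G:=\prod_{l}\prod_{j=1}^{n_{l}/2}\frac{2l+1}{2l+2j-1} .
\]

\noindent
\textbf{Theorem 3.2} If all the $n_{l}$ are even, then
\[
\left|E\prod_{r=1}^{n}\widehat{I}_{\lambda_{r}}-G\,E\prod_{r=1}^{n}N_{\lambda_{r}}\right|\leq\frac{(3n-1)!!}{2l_{\ast}+1},\qquad
0\leq1-G\leq\frac{(3n/2)^{2}}{2l_{\ast}+1} .
\]
Otherwise both expectations vanish.

\medskip\noindent
\textbf{Proof} Let $\rho_{l}:=(\widehat{C}_{l}/C_{l})^{1/2}=\|Z_{l}\|/\sqrt{2l+1}$. By (\ref{form}), each $\widehat{I}_{\lambda}$ is a function of the directions $Z_{l}/\|Z_{l}\|$. These are independent of the lengths $\|Z_{l}\|$, so
\[
E\prod_{r}I_{\lambda_{r}}=E\prod_{r}\widehat{I}_{\lambda_{r}}\times\prod_{l}E\rho_{l}^{n_{l}} .
\]
If some $n_{l}$ is odd, there are no diagrams and the left side is zero. Some triple then occurs an odd number of times, so $E\prod_{r}N_{\lambda_{r}}=0$ as well. If all the $n_{l}$ are even, the moments of the chi-square law give $\prod_{l}E\rho_{l}^{n_{l}}=1/G$, and we multiply (\ref{main}) by $G\leq1$. Finally, since $\sum_{l}n_{l}=3n$,
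\[
1-G\leq\sum_{l}\sum_{j=1}^{n_{l}/2}\frac{2j-2}{2l_{\ast}+1}\leq\frac{(3n/2)^{2}}{2l_{\ast}+1} .
\]
\hfill$\square$

\medskip\noindent
\textbf{Theorem 3.3} \emph{(Multivariate Central Limit Theorem)} Fix $k$, and let the distinct triples $\lambda_{1},\dots,\lambda_{k}$ vary so that $l_{\ast}\to\infty$. Then each of the vectors
\[
\left(I_{\lambda_{i}}/\sqrt{\Delta_{\lambda_{i}}}\right)_{i=1}^{k},\qquad
\left(\widehat{I}_{\lambda_{i}}/\sqrt{\Delta_{\lambda_{i}}}\right)_{i=1}^{k}
\]
converges in distribution to the standard Gaussian law on $\mathbb{R}^{k}$.

\medskip\noindent
\textbf{Proof} By Theorems 3.1 and 3.2, all joint moments converge to those of this law, which is determined by its moments. \hfill$\square$

\begin{center}
\textbf{4. HIGHER ORDER APPROXIMATIONS}
\end{center}

A more careful ordering gives the best possible bound for connected diagrams. It is the $st$-numbering of Lempel, Even and Cederbaum (1967), which is also used by Fan et al.\ (2026) and by Cruz, Cirac and Wild (2026). We include its construction.

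\medskip\noindent
\textbf{Theorem 4.1} Label the triples so that $l_{11}\leq l_{21}\leq\dots\leq l_{n1}$. Every connected diagram satisfies
\begin{equation}
|D(\gamma)|\leq\prod_{r=1}^{n/2-1}(2l_{r1}+1)^{-1} .
\label{sharp}
\end{equation}
Consequently, a diagram with $c$ components satisfies $|D(\gamma)|\leq(2l_{\ast}+1)^{c-n/2}$.

\medskip\noindent
\textbf{Proof} We may assume that there is no flat edge. Suppose that deleting one edge, with multipole $l$, disconnects the graph. Multiply the factors on one side of this edge and sum over their other indexes. The result is a rotation invariant linear functional on $H_{l}$, which vanishes as in Lemma 3.1 a); hence $D(\gamma)=0$. We may thus assume that no edge disconnects the graph. Then no node does either, for one of the resulting components would receive exactly one of the three edges at that node.

We build an ordered set $S$ of nodes in which all but the first and the last have both an earlier and a later neighbour in $S$. Start with two neighbours. While some nodes are missing, take a connected component $Q$ of the graph they span. Since no node disconnects $\gamma$, the set $Q$ is adjacent to two distinct nodes $u,v\in S$, say with $u$ earlier than $v$. Choose a simple path from $u$ to $v$ whose interior is non-empty and lies in $Q$. Insert its interior nodes immediately after $u$, in the order of the path. This enlarges $S$ and preserves its property.

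In the end $n-2$ nodes are intermediate. Lemma 3.2 bounds $|D(\gamma)|$ by $\prod_{r=1}^{n-2}(2l_{r1}+1)^{-1/2}$, which is at most the right side of (\ref{sharp}) because the $l_{r1}$ are non-decreasing. The last claim follows by factorization. \hfill$\square$

\medskip\noindent
\textbf{Remark 4.1} Remark 3.3 of M08 gives (\ref{sharp}) for $n\leq8$, by a partition into two trees, and leaves open whether the general bound obtained there can be improved. Abdesselam (2012) obtains the same order for graphs arising from two binary coupling schemes. The bound (\ref{sharp}) is attained for every even $n$. Take all triples equal, join the nodes in couples through their second and third cells, and link the couples in a ring through their first cells. Lemma 3.1 b) then gives $D(\gamma)=(2l_{1}+1)^{1-n/2}$.

\medskip
For the next result we fix one triple $\lambda$ and drop it from the notation. Let $\nu_{l}$ be the multiplicity of $l$ in $\lambda$, so that $\Delta=\prod_{l}\nu_{l}!$. The standard expression of Wigner's $6j$ symbol (Varshalovich, Moskalev and Khersonskii (1988), chapter 9) reads, for two equal rows,
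\begin{align}
\begin{Bmatrix}l_{1}&l_{2}&l_{3}\\ l_{1}&l_{2}&l_{3}\end{Bmatrix}
=\sum_{m_{1},\dots,m_{6}}&(-1)^{m_{1}+\dots+m_{6}}\,W(-m_{1},-m_{2},-m_{3})\,W(m_{1},-m_{5},m_{6})\notag\\
&\times W(m_{4},m_{2},-m_{6})\,W(-m_{4},m_{5},m_{3}) .
\label{sixj}
\end{align}

\noindent
\textbf{Theorem 4.2} For every integer $p\geq1$,
\[
\left|\frac{EI^{2p}}{\Delta^{p}}-(2p-1)!!\left\{1+\frac{p(p-1)}{6}\,\frac{\kappa_{4}}{\Delta^{2}}\right\}\right|\leq\frac{(6p-1)!!}{(2l_{1}+1)^{2}} ,
\]
where
\[
\kappa_{4}:=6\Delta^{2}\sum_{l}\frac{\nu_{l}^{2}}{2l+1}+6\Delta^{3}\begin{Bmatrix}l_{1}&l_{2}&l_{3}\\ l_{1}&l_{2}&l_{3}\end{Bmatrix} .
\]
Moreover $|\kappa_{4}|\leq11!!/(2l_{1}+1)$.

\medskip\noindent
\textbf{Proof} Let $\kappa$ be the sum of $D(\gamma)$ over the connected diagrams on four nodes; by Theorem 4.1, $|\kappa|\leq11!!/(2l_{1}+1)$. Every component of a diagram has an even number of nodes. Hence, on $2p$ nodes, the diagrams with $p$ components contribute $(2p-1)!!\Delta^{p}$. For $p\geq2$, those with $p-1$ components contribute
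\[
\binom{2p}{4}\kappa\,(2p-5)!!\,\Delta^{p-2}=\frac{p(p-1)}{6}(2p-1)!!\,\kappa\,\Delta^{p-2} ,
\]
where $(-1)!!=1$. By Theorem 4.1, each remaining diagram contributes at most $(2l_{1}+1)^{-2}$ in absolute value. It remains to show that $\kappa=\kappa_{4}$.

Take a connected diagram on four nodes without flat edges, and split the nodes into two couples in any way. The couples carry the same six multipoles and share the edges between them, so the edges inside one couple carry the same multipoles as those inside the other. The graph is thus determined by the numbers of edges from node 1 to nodes 2, 3 and 4. There are two cases.

a) The numbers are $2,1,0$, in one of six orders. The graph is a ring with two double edges and two single edges, and the single edges carry a common multipole $l$. Their cells can be chosen in $\nu_{l}^{4}$ ways, and the other cells matched in $(\Delta/\nu_{l})^{2}$ ways. By Lemma 3.1 b), each such diagram has value $1/(2l+1)$. This gives the first term of $\kappa_{4}$.

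b) The numbers are $1,1,1$. The graph is a tetrahedron whose opposite edges carry equal multipoles. The multipoles can be assigned to the edges in $6/\Delta$ ways, and the edges to the cells in $\Delta^{4}$ ways. Each of these $6\Delta^{3}$ diagrams has value
\[
\sum t(a,b,c)\,t(a,b',c')\,t(a',b,c')\,t(a',b',c) .
\]
This equals (\ref{sixj}), by (\ref{gaunt}), (\ref{form}) and the identity $\sum_{a}e_{a}\otimes e_{a}=\sum_{m}(-1)^{m}Y_{lm}\otimes Y_{l,-m}$. We obtain the second term of $\kappa_{4}$. \hfill$\square$

\medskip\noindent
\textbf{Remark 4.2} This is Theorem 4.1 of M08, whose formulae for $\kappa_{4}$ are the cases $\Delta=1,2,6$ of the one above. The statement in the preprint omits the divisor $\Delta^{2}$; its proof and its Remark 4.3 agree with the form given here.

\begin{center}
\textbf{REFERENCES}
\end{center}

\textbf{Abdesselam, A. (2012)} ``On the Volume Conjecture for Classical Spin Networks'', \emph{Journal of Knot Theory and Its Ramifications}, Vol. 21; arXiv:0904.1734

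\textbf{Bierm\'{e}, H., A. Bonami, I. Nourdin and G. Peccati (2012)} ``Optimal Berry--Esseen Rates on the Wiener Space: the Barrier of Third and Fourth Cumulants'', \emph{ALEA}, Vol. 9, pp. 473--500

\textbf{Cruz, E., J.I. Cirac and D.S. Wild (2026)} ``Probing Equilibrium Properties with Gaussian States beyond Mean-Field'', preprint, arXiv:2611.19313

\textbf{Fan, Z., R. Ma, E. Paquette and Z. Wang (2026)} ``Anisotropic Local Law for Non-Separable Sample Covariance Matrices'', preprint, arXiv:2602.17960

\textbf{Hu, W. (2001)} ``Angular Trispectrum of the Cosmic Microwave Background'', \emph{Physical Review D}, Vol. 64, 083005

\textbf{Isserlis, L. (1918)} ``On a Formula for the Product-Moment Coefficient of any Order of a Normal Frequency Distribution in any Number of Variables'', \emph{Biometrika}, Vol. 12, pp. 134--139

\textbf{Jones, C. (2026)} ``Regularity Lemma for Gaussian Polynomials'', preprint, arXiv:2610.16180

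\textbf{Komatsu, E. and D.N. Spergel (2001)} ``Acoustic Signatures in the Primary Microwave Background Bispectrum'', \emph{Physical Review D}, Vol. 63, 063002

\textbf{Lempel, A., S. Even and I. Cederbaum (1967)} ``An Algorithm for Planarity Testing of Graphs'', in \emph{Theory of Graphs}, Gordon and Breach, pp. 215--232

\textbf{Marinucci, D. (2006)} ``High-Resolution Asymptotics for the Angular Bispectrum of Spherical Random Fields'', \emph{Annals of Statistics}, Vol. 34, pp. 1--41

\textbf{Marinucci, D. (2008)} ``A Central Limit Theorem and Higher Order Results for the Angular Bispectrum'', \emph{Probability Theory and Related Fields}, Vol. 141, pp. 389--409; preprint (2005), arXiv:math/0509430

\textbf{Marinucci, D. and G. Peccati (2011)} \emph{Random Fields on the Sphere: Representation, Limit Theorems and Cosmological Applications}, Cambridge University Press

\textbf{Mingo, J.A. and R. Speicher (2012)} ``Sharp Bounds for Sums Associated to Graphs of Matrices'', \emph{Journal of Functional Analysis}, Vol. 262, pp. 2272--2288

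\textbf{Nualart, D. and G. Peccati (2005)} ``Central Limit Theorems for Sequences of Multiple Stochastic Integrals'', \emph{Annals of Probability}, Vol. 33, pp. 177--193

\textbf{Schulte, M. and C. Th\"{a}le (2016)} ``Cumulants on Wiener Chaos: Moderate Deviations and the Fourth Moment Theorem'', \emph{Journal of Functional Analysis}, Vol. 270, pp. 2223--2248

\textbf{Varshalovich, D.A., A.N. Moskalev and V.K. Khersonskii (1988)} \emph{Quantum Theory of Angular Momentum}, World Scientific

\end{document}
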